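\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bigO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{An elementary proof of the convergence of rational interpolants
to the exponential function with unbounded interpolation points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rational functions of degree $n$ that interpolate the
exponential at $2n+1$ complex points. For points of modulus
$\bigO(n^{1-\alpha})$, $0<\alpha\leq1$, Claeys and Wielonsky proved
locally uniform convergence and an asymptotic formula for the error by a
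Riemann--Hilbert analysis. We give a short proof of their theorem, based
on a Wronskian identity, the Schwarz lemma, and a deformation of the
interpolation points to the origin. The proof applies to all points of
modulus at most $n/100$. It shows that the interpolant then has no zero
and no pole in the disk $|z|\leq n/2$, for every $n$.
\end{abstract}

\section{Introduction and main results}

The exponential is one of the few functions whose Pad\'e approximants are
known in closed form. Their convergence in the whole plane and the size of
the error can be read from explicit formulas \cite[Section 1.2]{BGM}, and
their zeros and poles are well understood \cite{SV}. These formulas are
lost when the interpolation points are moved apart, and it then becomes a
problem to keep the poles away from the region of interpolation.

Real interpolation points were treated in \cite{Bor,BSW}. Conjugate points
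in suitable rectangles were treated in \cite{W0}, with the help of
theorems of Rolle and Walsh. For arbitrary complex points, bounded or of
logarithmic growth, convergence was established by Wielonsky \cite{W} with
the steepest descent method of Deift and Zhou \cite{DZ}. Claeys and
Wielonsky \cite{CW} reached points of modulus $\bigO(n^{1-\alpha})$ with
the same method, using a $g$-function that depends on $n$ and modified
Airy parametrices. Our purpose is to prove their main theorem with the
tools of a first course in complex analysis.

For $n\geq1$, let $z_0^{(2n)},\ldots,z_{2n}^{(2n)}$ be complex numbers,
not necessarily distinct, and put
\[
\omega_{2n+1}(z)=\prod_{j=0}^{2n}\bigl(z-z_j^{(2n)}\bigr),\qquad
\rho_n=\max_j\bigl|z_j^{(2n)}\bigr|,\qquad
\varepsilon_n=\frac{1+\rho_n}{n}.
\]
We consider polynomials $p_n$, $q_n$, not both zero, such that
\begin{equation}\label{interp}
\deg p_n\leq n,\quad \deg q_n\leq n,\qquad
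\frac{p_n(z)e^{-z/2}+q_n(z)e^{z/2}}{\omega_{2n+1}(z)}\ \text{ is entire.}
\end{equation}
These are $2n+1$ linear conditions on $2n+2$ coefficients, so such pairs
exist. We write $r_n=p_n/q_n$ and prove the following.

\begin{theorem}\label{main}
Assume that $\rho_n\leq n/100$ for $n$ large, and let $(p_n,q_n)$ satisfy
\eqref{interp}.
\begin{enumerate}
\item[(i)] Whenever $\rho_n\leq n/100$, the pair $(p_n,q_n)$ is unique up
to a constant factor, and $p_n$ and $q_n$ have degree $n$ and no zero in
the disk $|z|\leq n/2$. Hence the zeros and poles of $r_n$ tend to
infinity and lie outside the disk $|z|\leq\rho_n$, and
$e^z+r_n(z)=\bigO(\omega_{2n+1}(z))$ at each interpolation point.
\item[(ii)] With the normalization $q_n(0)=1$, we have as $n\to\infty$,
locally uniformly in $\C$,
\[
p_n(z)=-e^{z/2}\bigl(1+\bigO(\varepsilon_n)\bigr),\qquad
q_n(z)=e^{-z/2}\bigl(1+\bigO(\varepsilon_n)\bigr),\qquad
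r_n(z)\to-e^z.
\]
\item[(iii)] As $n\to\infty$, locally uniformly in $\C$,
\begin{equation}\label{error}
e^z+r_n(z)=(-1)^n\left(\frac{ec_n}{4n}\right)^{2n+1}
\omega_{2n+1}(z)\,e^{z-1}\bigl(1+\bigO(\varepsilon_n)\bigr),
\end{equation}
where $c_n$ depends only on the interpolation points and
$c_n=1+\bigO\bigl((\rho_n/n)^2\bigr)$.
\end{enumerate}
\end{theorem}

The main theorem of Claeys and Wielonsky \cite[Theorem 1.1]{CW} is the
following special case.

\begin{corollary}\label{corCW}
Assume that $\rho_n\leq cn^{1-\alpha}$ with $c>0$ and $0<\alpha\leq1$.
Then the conclusions of assertion (i) hold for $n$ large. Locally
uniformly in $\C$, we have $p_n(z)\to-e^{z/2}$, $q_n(z)\to e^{-z/2}$ and
$r_n(z)\to-e^z$, and \eqref{error} holds with $\bigO(n^{-\alpha})$ in
place of $\bigO(\varepsilon_n)$. If moreover $\rho_n=\epsilon(n)\sqrt n$
with $\epsilon(n)\to0$, then
\[
e^z+r_n(z)=(-1)^n\left(\frac{e}{4n}\right)^{2n+1}\omega_{2n+1}(z)\,e^{z-1}
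\bigl(1+\bigO(\epsilon^2(n))+\bigO(n^{-\alpha})\bigr).
\]
\end{corollary}

\begin{remark}
Linear growth of $\rho_n$ is left open in \cite[Remarks 1.3 and 3.2]{CW}.
Theorem \ref{main} covers it for a small constant, which we have not tried
to optimize and which is far below the value $0.66274\ldots$ conjectured
there. In that range $r_n$ converges, but $q_n$ need not tend to
$e^{-z/2}$, see Section \ref{linear}. The Riemann--Hilbert analysis also
gives the limit distribution of the rescaled zeros and poles
\cite[Theorem 1.4]{CW}, a separate result that we do not discuss.
\end{remark}

The heart of the proof is a gap for the smallest zero of $q_n$: if its
modulus is positive and at least $50\rho_n$, then it exceeds $n/2$. When
the interpolation points are moved out of the origin, the zeros of $q_n$
cannot cross this gap. The asymptotics then follow from the Pad\'e case by
the Schwarz lemma, applied in the deformation parameter.

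Several ingredients are borrowed. Relation \eqref{stieltjes} below is an
equilibrium condition of Stieltjes type, and examining such a relation at
an extreme zero goes back to Laguerre, see
\cite[Sections 6.2 and 6.7]{Sz}. Our Wronskian is essentially an
electrostatic partner in the sense of Mart\'inez-Finkelshtein, Orive and
S\'anchez-Lara \cite{MOS}, and we locate its zeros by the Gauss--Lucas
argument. Lemma \ref{flat} uses the easy part of Jack's lemma \cite{J}.
All of these are proved where they are needed. The only formula that we
quote on rational approximation is the classical expression \eqref{pade}
of the Pad\'e approximant.

Section \ref{wronskian} establishes the gap, and Section \ref{deform}
carries out the deformation. Theorem \ref{main} and its corollary are
deduced in Section \ref{proofs}. Section \ref{linear} contains an example
with points of order $n$.

\section{Rational interpolants and a Wronskian}\label{wronskian}

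We fix $n\geq1$ and write $z_j$, $\omega$, $\rho$ for $z_j^{(2n)}$,
$\omega_{2n+1}$, $\rho_n$. A nonzero pair $(p,q)$ satisfying
\eqref{interp} is called a \emph{solution} for the points $z_j$. To a
solution we attach
\[
R=p+qe^z,\qquad H=\frac{qR}{\omega},\qquad W=p'q-pq'-pq.
\]
The functions $R/\omega$ and $H$ are entire. The polynomial $W$, which is
the Wronskian of $qe^{z/2}$ and $pe^{-z/2}$, has degree at most $2n$. We
have $q\not\equiv0$, since otherwise $p$ would have $2n+1$ zeros and would
vanish too. As $e^z$ is not rational, it follows that $H\not\equiv0$.

\begin{proposition}\label{ident}
Every solution satisfies
\begin{align}
&\frac{W(z)}{\omega(z)}=\sum_{j=0}^{2n}\frac{H(z_j)}{z-z_j},
\label{idW}\\
&H'(z)+\sum_{j=0}^{2n}\frac{H(z)-H(z_j)}{z-z_j}
=\left(1+2\frac{q'(z)}{q(z)}\right)H(z).\label{idH}
\end{align}
\end{proposition}

\begin{proof}
Substituting $R=p+qe^z$ shows that $qR'-(q+q')R=W$. Hence
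$(\omega H)'=(qR)'=W+(q+2q')R$. We divide by $\omega$ and use
$\omega'/\omega=\sum_j1/(z-z_j)$ to get
\[
\frac{W}{\omega}-\sum_{j=0}^{2n}\frac{H(z_j)}{z-z_j}
=H'+\sum_{j=0}^{2n}\frac{H-H(z_j)}{z-z_j}-(q+2q')\frac{R}{\omega}.
\]
The left-hand side is rational and vanishes at infinity, while the
right-hand side is entire. So both sides are zero.
\end{proof}

In the rest of this section we assume that there is a number $m$ such that
\begin{equation}\label{hyp}
0<m\leq n,\qquad \rho\leq m/50,\qquad q(z)\neq0\ \text{ for }|z|<m.
\end{equation}
Equation \eqref{idH} then forces $H$ to be almost constant near the
origin.

\begin{lemma}\label{flat}
Under \eqref{hyp}, we have $H(0)\neq0$ and
\begin{equation}\label{Hflat}
\left|\frac{H(z)}{H(0)}-1\right|\leq\frac{5|z|}{m},\qquad |z|\leq m/10.
\end{equation}
\end{lemma}

\begin{proof}
Let $G=H-H(0)$, and let $M$ be the maximum of $|G|$ on the disk
$|z|\leq m/10$, attained at a point $\zeta$ with $|\zeta|=m/10$. By the
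Schwarz lemma, $|G(z)|\leq10M|z|/m$ in this disk. It is thus enough to
prove that $M\leq|H(0)|/2$, an inequality which also gives $H(0)\neq0$
because $H\not\equiv0$. We may assume that $M>0$.

The numbers $a_j=G(z_j)/G(\zeta)$ and $b_j=z_j/\zeta$ have modulus at most
$1/5$. Multiplying \eqref{idH} at $z=\zeta$ by $\zeta/G(\zeta)$, we obtain
\begin{equation}\label{atmax}
\frac{\zeta G'(\zeta)}{G(\zeta)}+\sum_{j=0}^{2n}\frac{1-a_j}{1-b_j}
=\left(\zeta+2\zeta\frac{q'(\zeta)}{q(\zeta)}\right)
\frac{H(\zeta)}{G(\zeta)}.
\end{equation}
The real part of the first term is the derivative of $\log|G(s\zeta)|$ at
$s=1$. It is nonnegative, since $|G(s\zeta)|\leq|G(\zeta)|$ for
$0\leq s\leq1$. Each term of the sum differs from $1$ by
$|b_j-a_j|/|1-b_j|\leq1/2$. Hence the left-hand side of \eqref{atmax} has
real part at least $n$. The zeros of $q$ lie at distance at least $9m/10$
from $\zeta$, so the bracket on the right has modulus at most
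$m/10+2n/9\leq n/3$. Therefore
\[
n\leq\frac n3\cdot\frac{|H(0)|+M}{M},
\]
that is, $M\leq|H(0)|/2$.
\end{proof}

\begin{proposition}\label{gap}
Under \eqref{hyp}, the polynomials $p$ and $q$ have degree $n$, every
solution for the same points is a constant multiple of $(p,q)$, and $q$
has no zero in the disk $|z|\leq n/2$.
\end{proposition}

\begin{proof}
We first locate the zeros of $W$. By \eqref{idW},
\[
\frac{zW(z)}{H(0)\,\omega(z)}
=\sum_{j=0}^{2n}\frac{H(z_j)/H(0)}{1-z_j/z}.
\]
Let $|z|>2\rho$, the value $z=\infty$ being allowed. By \eqref{Hflat}, all
numerators and denominators in the sum lie within $1/2$ of $1$, so their
arguments are in $[-\pi/6,\pi/6]$. Each term thus has positive real part,
and the sum is not zero. Consequently $W$ has degree exactly $2n$, and its
zeros $w_1,\ldots,w_{2n}$ satisfy $|w_i|\leq2\rho\leq m/25$.

Since $\deg W\leq\deg p+\deg q$, both $p$ and $q$ have degree $n$. At a
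zero $x$ of $q$ we have $|x|\geq m$, and so
\[
-p(x)q'(x)=W(x)\neq0.
\]
Hence $p$ and $q$ are coprime and the zeros of $q$ are simple. If
$(\tilde p,\tilde q)$ is another solution, with remainder $\tilde R$, then
$p\tilde q-\tilde pq=R\tilde q-\tilde Rq$ has degree at most $2n$ and is
divisible by $\omega$. It is therefore zero. Thus $q$ divides $\tilde q$,
and $(\tilde p,\tilde q)$ is a constant multiple of $(p,q)$.

Finally, let $x=x_1,x_2,\ldots,x_n$ be the zeros of $q$, with $x$ of
smallest modulus. From $W'=p''q-pq''-p'q-pq'$ we get
$W'(x)/W(x)=1+q''(x)/q'(x)$. After multiplication by $x$, this reads
\begin{equation}\label{stieltjes}
\sum_{i=1}^{2n}\frac{1}{1-w_i/x}=x+2\sum_{k=2}^{n}\frac{1}{1-x_k/x}.
\end{equation}
As $|w_i/x|\leq1/25$, each term on the left has real part at least $3/4$.
As $|x_k/x|\geq1$, each term of the sum on the right has real part at most
$1/2$. Hence $3n/2\leq|x|+n-1$, and $|x|>n/2$.
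\end{proof}

\section{Deformation of the interpolation points}\label{deform}

When all the $z_j$ are zero, a solution is given by the Pad\'e pair
\cite[Section 1.2]{BGM},
\begin{equation}\label{pade}
q^*(z)=\sum_{k=0}^n\frac{(2n-k)!\,n!}{(2n)!\,k!\,(n-k)!}(-z)^k,\qquad
p^*(z)=-q^*(-z).
\end{equation}
Note that $q^*(z)=1-z/2+\cdots+(-1)^n\frac{n!}{(2n)!}z^n$.

Now let $\rho\leq n/100$. We write $z_j=\rho\zeta_j$ with $|\zeta_j|\leq1$,
taking $\zeta_j=0$ if $\rho=0$. We consider the points $t\zeta_j$, where
$t$ ranges over the disk
\[
\Delta=\{t\in\C:\ |t|\leq n/100\}.
\]

\begin{proposition}\label{family}
For each $t\in\Delta$, the points $t\zeta_j$ admit a solution $(p^t,q^t)$
with $q^t(0)=1$, and every solution is a constant multiple of it. Its
coefficients are holomorphic in $t$ near $\Delta$, and $q^0=q^*$. Both
polynomials have degree $n$ and no zero in $|z|\leq n/2$, and
\begin{equation}\label{sym}
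p^t(z)=p^t(0)\,q^{-t}(-z).
\end{equation}
\end{proposition}

\begin{proof}
The interpolation conditions say that the divided differences of $p+qe^z$
at $t\zeta_0,\ldots,t\zeta_k$ vanish for $k=0,\ldots,2n$. This is a
homogeneous linear system of $2n+1$ equations in $2n+2$ unknowns, whose
coefficients are entire functions of $t$. Solving it over the field of
quotients of entire functions and clearing denominators, we find a nonzero
vector of entire functions that satisfies it. After division by a
polynomial in $t$, the components of this vector have no common zero in
$\Delta$. We thus have a solution $(p^t,q^t)$ for every $t\in\Delta$,
holomorphic in $t$ but not yet normalized.

Let $\mu(t)$ be the minimum of $n$ and of the moduli of the zeros of
$q^t$. Since $q^t\not\equiv0$ for every $t\in\Delta$, Hurwitz's theorem
shows that $\mu$ is continuous on $\Delta$. It never takes the value
$n/2$. Indeed, \eqref{hyp} would then hold with $m=n/2$, and Proposition
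\ref{gap} would give $\mu(t)>n/2$.

For $t=0$, the pair \eqref{pade} satisfies \eqref{hyp} with a small $m$,
because $q^*(0)=1$. By Proposition \ref{gap}, $(p^0,q^0)$ is a multiple of
this pair and $\mu(0)>n/2$. Since $\Delta$ is connected, $\mu(t)>n/2$
throughout $\Delta$. We may therefore divide by $q^t(0)$, and Proposition
\ref{gap} with $m=n/2$ gives the degrees and the uniqueness.

Lastly, $q(-z)+p(-z)e^z=e^zR(-z)$. So $(q^t(-z),p^t(-z))$ is a solution
for the points $-t\zeta_j$, and hence a nonzero multiple of
$(p^{-t},q^{-t})$. This proves \eqref{sym} and the assertion on the zeros
of $p^t$.
\end{proof}

Let $x_1,\ldots,x_n$ be the zeros of $q^t$, and let $\ell(t)$ be its
leading coefficient. From $q^t(z)=\prod_k(1-z/x_k)$ and $|x_k|>n/2$, we get
\begin{equation}\label{bounds}
|(q^t)'(0)|\leq2,\qquad 0<|\ell(t)|\leq(2/n)^n,\qquad t\in\Delta.
\end{equation}
The Schwarz lemma turns these rough bounds into the estimates that we
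need.

\begin{lemma}\label{schwarz}
For $t\in\Delta$ and $|z|\leq n/4$, we have
\begin{equation}\label{qest}
q^t(z)=e^{-z/2+\delta},\qquad|\delta|\leq\frac{250|tz|+4|z|^2}{n}.
\end{equation}
Moreover, there is a holomorphic function $c(t)$ on $\Delta$ such that
\begin{equation}\label{cest}
\ell(t)\ell(-t)=\left(\frac{n!}{(2n)!}\right)^2c(t)^{2n+1},\qquad
|c(t)-1|\leq5\left(\frac{100|t|}{n}\right)^2.
\end{equation}
\end{lemma}

\begin{proof}
The holomorphic function $t\mapsto(q^t)'(0)+1/2$ is bounded by $5/2$ on
$\Delta$, and it vanishes at $t=0$ by \eqref{pade}. Its modulus is thus at
most $250|t|/n$. Since $|\log(1-u)+u|\leq|u|^2$ for $|u|\leq1/2$, the sum
$\sum_k\log(1-z/x_k)$ differs from $(q^t)'(0)z$ by at most $4|z|^2/n$.
This proves \eqref{qest}.

By \eqref{pade}, $|\ell(0)|=n!/(2n)!\geq(2n)^{-n}$. The function
$\ell(t)\ell(-t)/\ell(0)^2$ is even and has no zero in $\Delta$, and by
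\eqref{bounds} it is bounded there by $4^{2n}$. Let $c(t)$ be its
holomorphic $(2n+1)$-th root with $c(0)=1$. Then $c$ is even and
$|c|\leq4$. So $c-1$ is bounded by $5$ and vanishes at least to second
order at $0$, and the Schwarz lemma gives \eqref{cest}.
\end{proof}

\section{Proof of the main results}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Assertion (i) is Proposition \ref{family} with $t=\rho=\rho_n$. From now
on, $(p,q)=(p^\rho,q^\rho)$ is the normalized pair $(p_n,q_n)$, the
variable $z$ stays in a fixed compact set, and $n$ is large. Since
$\varepsilon_n$ is bounded, \eqref{sym} and \eqref{qest} give
\begin{equation}\label{pq}
q(z)^{\pm1}=e^{\mp z/2}\bigl(1+\bigO(\varepsilon_n)\bigr),\qquad
p(z)=p(0)\,e^{z/2}\bigl(1+\bigO(\varepsilon_n)\bigr).
\end{equation}
It remains to determine $p(0)$ and $H(0)$. Put
\[
\kappa=(-1)^n\ell(\rho)\ell(-\rho),\qquad\text{so that}\quad
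|\kappa|\leq(2/n)^{2n}.
\]
By \eqref{sym}, the coefficient of $z^{2n}$ in $W$ is $-p(0)\kappa$. By
\eqref{idW}, it also equals $\sum_jH(z_j)$. Lemma \ref{flat} with $m=n/2$
then yields
\begin{equation}\label{H0}
-p(0)\kappa=(2n+1)H(0)(1+\theta),\qquad
|\theta|\leq\frac{10\rho}{n}\leq\frac1{10}.
\end{equation}
On the other hand, $p(0)+1=R(0)=\omega(0)H(0)$. Hence
\[
\left|1+\frac1{p(0)}\right|
=\frac{|\omega(0)\kappa|}{(2n+1)|1+\theta|}
\leq\frac{\rho^{2n+1}}{n}\left(\frac2n\right)^{2n}\leq\frac\rho n.
\]
Thus $p(0)=-1+\bigO(\rho/n)$. Together with \eqref{pq}, this proves the
first two formulas of assertion (ii).

From \eqref{H0} and Lemma \ref{flat}, we now get
$H(z)=\frac{\kappa}{2n+1}(1+\bigO(\varepsilon_n))$. In view of \eqref{pq},
\begin{equation}\label{final}
e^z+r_n(z)=\frac{\omega(z)H(z)}{q(z)^2}
=\frac{\kappa}{2n+1}\,\omega(z)\,e^z\bigl(1+\bigO(\varepsilon_n)\bigr).
\end{equation}
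For $n$ large we have $|\omega(z)|\leq(n/50)^{2n+1}$, so the right-hand
side is $\bigO(25^{-2n})$. This completes the proof of (ii).

Finally, set $c_n=c(\rho)$. This number depends only on the interpolation
points, and $c_n=1+\bigO((\rho_n/n)^2)$ by \eqref{cest}. By \eqref{cest}
and Stirling's formula,
\[
\frac{\kappa}{2n+1}
=\frac{(-1)^n(n!)^2}{(2n)!\,(2n+1)!}\,c_n^{2n+1}
=\frac{(-1)^n}{e}\left(\frac{ec_n}{4n}\right)^{2n+1}
\bigl(1+\bigO(1/n)\bigr).
\]
Inserting this into \eqref{final} gives \eqref{error}. \qed

\subsection{Proof of Corollary \ref{corCW}}

If $\rho_n\leq cn^{1-\alpha}$, then $\rho_n\leq n/100$ for $n$ large and
$\varepsilon_n=\bigO(n^{-\alpha})$, so Theorem \ref{main} gives all the
claims but the last one. If $\rho_n=\epsilon(n)\sqrt n$ with
$\epsilon(n)\to0$, then $c_n=1+\bigO(\epsilon^2(n)/n)$, and therefore
$c_n^{2n+1}=1+\bigO(\epsilon^2(n))$. \qed

\section{Interpolation points of order $n$}\label{linear}

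Theorem \ref{main} gives $q_n(z)\to e^{-z/2}$ as soon as $\rho_n=o(n)$.
This condition cannot be replaced by $\rho_n\leq\xi n$, however small
$\xi>0$ may be. To see it, let $\xi\leq1/100$ and place all the
interpolation points at $\xi n$. Then $q_n(z)$ is a constant multiple of
$q^*(z-\xi n)$. One checks on the coefficients in \eqref{pade} that $q^*$
solves the equation $zy''+(z-2n)y'-ny=0$. Evaluating it at $z=-\xi n$, we
find
\[
\xi q_n''(0)+(\xi+2)q_n'(0)+1=0.
\]
If $q_n(z)$ tended to $e^{-z/2}$ locally uniformly, the left-hand side
would tend to $-\xi/4\neq0$. For linear growth, the convergence statement
to be expected is therefore that of the quotient $r_n$. The largest
constant for which it holds is not determined here.

\begin{thebibliography}{99}

\bibitem{BGM} G.A. Baker and P. Graves-Morris, \emph{Pad\'e Approximants},
2nd ed., Cambridge University Press, 1996.

\bibitem{BSW} L. Baratchart, E.B. Saff and F. Wielonsky, Rational
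interpolation of the exponential function, \emph{Canad. J. Math.}
\textbf{47} (1995), 1121--1147.

\bibitem{Bor} P.B. Borwein, Rational interpolation to $e^x$,
\emph{J. Approx. Theory} \textbf{35} (1982), 142--147.

\bibitem{CW} T. Claeys and F. Wielonsky, On sequences of rational
interpolants of the exponential function with unbounded interpolation
points, \emph{J. Approx. Theory} \textbf{171} (2013), 1--32. Statement
numbers refer to arXiv:1112.2887.

\bibitem{DZ} P. Deift and X. Zhou, A steepest descent method for
oscillatory Riemann--Hilbert problems. Asymptotics for the MKdV equation,
\emph{Ann. of Math.} \textbf{137} (1993), 295--368.

\bibitem{J} I.S. Jack, Functions starlike and convex of order $\alpha$,
\emph{J. London Math. Soc.} (2) \textbf{3} (1971), 469--474.

\bibitem{MOS} A. Mart\'inez-Finkelshtein, R. Orive and J. S\'anchez-Lara,
Electrostatic partners and zeros of orthogonal and multiple orthogonal
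polynomials, arXiv:2203.01419.

\bibitem{SV} E.B. Saff and R.S. Varga, On the zeros and poles of Pad\'e
approximants to $e^z$. III, \emph{Numer. Math.} \textbf{30} (1978),
241--266.

\bibitem{Sz} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th ed.,
American Mathematical Society, 1975.

\bibitem{W0} F. Wielonsky, Rational approximation to the exponential
function with complex conjugate interpolation points,
\emph{J. Approx. Theory} \textbf{111} (2001), 344--368.

\bibitem{W} F. Wielonsky, Riemann--Hilbert analysis and uniform
convergence of rational interpolants to the exponential function,
\emph{J. Approx. Theory} \textbf{131} (2004), 100--148.

\end{thebibliography}
\end{document}
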